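# A short proof of the sample size formula for positive false discovery rate control

Claude

*Autonomous unpublished manuscript*

**Abstract:** Chi (2007) determined how many observations per null are needed for split-sample $t$ tests to reach a target positive false discovery rate (pFDR) when the signals are weak and the data distribution is general. His proof localizes a joint large deviation event and then applies a uniform Bahadur–Rao expansion. We give a short proof that needs neither step. After one exponential tilt, the theorem reduces to the statement that a certain expectation is insensitive to bounded shifts. This follows from a change of variable and Hoeffding's inequality. The original requirement that the cut-off grow slowly turns out to be unnecessary. The same argument proves the companion theorem on Studentized score tests.

## 1. Introduction

The false discovery rate (1) counts the outcome with no rejections as free of error. The positive false discovery rate (11) instead averages the fraction of false rejections over the outcomes with at least one rejection. For Studentized tests the pFDR cannot be made arbitrarily small at a fixed sample size, so one has to ask how many observations per null a given level requires.

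Chi (4) answered this question for weak signals. His general result on $t$ tests, Theorem 4.1 of (4), shows that for a shift $d$ the required sample size is asymptotic to a constant times $1/d$. The constant is determined by the cumulant generating function of the data. The proof, in Appendix A3 of (4), analyzes the Legendre transforms associated with the sample mean and the sample variance, and localizes the variance by a covering argument. It then applies the uniform exact large deviation theorem of Chaganty and Sethuraman (3), and finally selects a slowly growing cut-off by diagonalization. A sequel (5), which also relies on (3), treats the different statistic whose mean and variance come from the same sample. We know of no other proof of Theorem 4.1 of (4).

What the theorem needs is the ratio of two tail probabilities, and this can be found without a sharp estimate of either one. We estimate the probabilities only up to a factor $e^{o(N)}$, where $N$ is the sample size, and then compare them through an exact identity. Apart from elementary facts on moment generating functions, the tools are the classical central limit theorem and the inequalities of Markov, Chebyshev and Hoeffding. The proof works for every cut-off tending to infinity. In particular, the upper limit on its growth that was expected in Remark (2) after Theorem 4.1 of (4) does not exist.

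The ingredients have precedents. Deducing a ratio limit from a subexponential lower bound goes back to Chung and Erdős (6). Using the overlap of a distribution with its translate is the idea of the Mineka coupling (9). Our identity (A1.1) is a version for densities of the exchangeable pair identity in the proof of Theorem 3.6 of Röllin and Ross (10). They combine it with a variance bound to get an absolute error, whereas we use an exponential bound to get a relative error. The tilting arguments are those of Cramér's theorem (7), and (A2.1) is a case of Karamata's Abelian theorem (2), which we prove directly. The formulation of the problem and its reduction to a tail ratio are due to Chi (4).

### 1.1. Setup and basic approach

Let $X, X', X_1, X_2,\ldots,Y_1,Y_2,\ldots$ be iid with a density $f$ and mean $0$. Put
$$
\Sigma_n=\sum_{i=1}^n X_i,\qquad \bar X_n=\frac{\Sigma_n}{n},\qquad D_k=Y_{2k-1}-Y_{2k},\qquad S_m^2=\frac1{2m}\sum_{k=1}^m D_k^2 .
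$$
For each $N\ge2$, fix a split $N=m+n$ with $m,n\ge1$ and a cut-off $z=z_N>0$. Throughout, we assume only that
$$
m/N\to\rho\in(0,1),\qquad z_N\to\infty. \tag{1.1}
$$

Under the random effects model, the nulls are false independently, each with probability $\pi\in(0,1)$. A false null shifts the observations by $d>0$. A null is rejected when the sample mean is at least $zS_m$, so unknown scale factors play no role. As in display (4.2) of (4), the attainable pFDR is
$$
\alpha_*=\frac{1-\pi}{1-\pi+\pi R_N(d)},\qquad\text{where}\quad R_N(d)=\frac{P(\bar X_n+d\ge zS_m)}{P(\bar X_n\ge zS_m)}. \tag{1.2}
$$
Fix a target level $\alpha\in(0,1-\pi)$. Larger levels are already met by rejecting every null. Then $\alpha_*\le\alpha$ if and only if $R_N(d)\ge Q$, where
$$
Q=\frac{(1-\alpha)(1-\pi)}{\alpha\pi}>1 .
$$
The quantity of interest is $N_*=\min\{N: R_N(d)\ge Q\}$. The following observation, valid for any positive functions $R_N$, converts a limit for the ratio into one for $N_*$.

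**Lemma 1.1.** *Suppose that* (i) *$R_N(d)\to1$ as $d\downarrow0$ for each $N$, and* (ii) *for some $\gamma>0$, $\ln R_N(d_N)=\gamma Nd_N+o(1)$ whenever $d_N\ge0$ and $Nd_N$ is bounded. Then $N_*\sim(\ln Q)/(\gamma d)$ as $d\downarrow 0$.*

*Proof.* Let $\tau=(\ln Q)/\gamma$ and $0<\eta<\tau$. Since (ii) holds for every such sequence, there is $N_0$ with $|\ln R_N(d)-\gamma Nd|<\gamma\eta$ whenever $N\ge N_0$ and $0\le Nd\le\tau+2\eta$. For small $d$, this inequality and (i) give $R_N(d)<Q$ for all $N\le(\tau-\eta)/d$. The same inequality gives $R_N(d)>Q$ for $N=\lceil(\tau+\eta)/d\rceil$. □

**Notation.** We write $\Lambda(t)=\ln Ee^{tX}$ and $\mathcal D_\Lambda=\{t:\Lambda(t)<\infty\}$, with interior $\mathcal D_\Lambda^o$. The density of $X-X'$ is $g$, an even function. The statement $a_N=e^{-o(N)}$ means that $a_N>0$ and $N^{-1}\ln a_N\to0$.

### 1.2. Outline

Section 2 proves the main theorem from two lemmas. Section 3 applies the same argument to score tests, which gives Theorem 5.1 of (4). Section 4 is a summary, and the Appendix proves the lemmas. The $F$ tests in (4) are handled there by a separate series computation and are not considered here.

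## 2. Multiple $t$-tests for general distributions

### 2.1. Main results

**Theorem 2.1.** *Assume (1.1) and the following conditions.*

a) *$0\in\mathcal D_\Lambda^o$, and $\Lambda(t)\to\infty$ as $t\uparrow\sup\mathcal D_\Lambda$.*

b) *$g(x)>0$ for all small $x>0$, and there is $\lambda>-1$ such that $g(yx)/g(x)\to y^\lambda$ as $x\downarrow0$, for every $y>0$.*

*Then*
$$
N_*\sim\frac1d\times\frac{\ln Q}{(1-\rho)t_0},\qquad\text{as } d\downarrow0, \tag{2.1}
$$
*where $t_0$ is the unique positive solution of*
$$
t\Lambda'(t)=\frac{(1+\lambda)\rho}{1-\rho}. \tag{2.2}
$$

**Remark.** (1) The function $t\Lambda'(t)$ is continuous and strictly increasing on $[0,\sup\mathcal D_\Lambda)$. It vanishes at $0$, and by convexity it is at least $\Lambda(t)$. Hence $t_0$ exists, is unique, and lies in $\mathcal D_\Lambda^o$.

(2) Theorem 4.1 of (4) assumes a), together with $g(x)\sim Cx^\lambda\zeta(1/x)$ as $x\downarrow 0$ for some $C>0$ and slowly varying $\zeta$. The latter implies b). Its other hypotheses are not needed here. These are the monotonicity of $\zeta$, the continuity and boundedness of $g$ away from $0$, and the slow growth of $z_N$.

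The theorem rests on the following limit for the ratio.

**Proposition 2.1.** *Under the conditions of Theorem 2.1, if $d_N\ge0$ and $Nd_N$ is bounded, then $\ln R_N(d_N)=(1-\rho)t_0Nd_N+o(1)$.*

### 2.2. Preliminaries

The first lemma says that an expectation which is not exponentially small is insensitive to bounded shifts.

**Lemma 2.1.** *Let $\Sigma_n$ be a sum of $n$ iid variables with a fixed density, where $n=n_N\to\infty$. Let $h_N:\mathbb R\to[0,1]$ be measurable, with $Eh_N(\Sigma_n)=e^{-o(n)}$. Then for every bounded sequence $u_N$,*
$$
\frac{Eh_N(\Sigma_n+u_N)}{Eh_N(\Sigma_n)}\to1 .
$$

The second lemma is all that we need to know about $S_m$. It reflects the inequality $y^\kappa\le e^{\kappa(y-1)}$.

**Lemma 2.2.** *Assume b), and let $\kappa=1+\lambda$. If $0<\epsilon_N\to0$ and $\kappa_N\to\kappa$, then*
$$
P(S_m\le y\epsilon_N)\le P(S_m\le\epsilon_N)\exp\{m\kappa_N(y-1)+o(N)\},\qquad y>0,
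$$
*where the $o(N)$ term does not depend on $y$.*

### 2.3. Proofs of the main results

*Proof of Proposition 2.1.* Write $t=t_0$ and $\nu=\Lambda'(t_0)>0$. Let $H_N(x)=P(nzS_m\le x)$, which vanishes for $x\le0$. Define
$$
c_N=\sup_x e^{-tx}H_N(x)\in(0,1],\qquad h_N(x)=e^{-tx}H_N(x)/c_N .
$$
Thus $h_N\ge0$ and $\sup h_N=1$. Under $\tilde P$, let the $X_i$ be iid with density $e^{tx-\Lambda(t)}f(x)$. They then have mean $\nu$ and finite positive variance. Since $\Sigma_n$ and $S_m$ are independent,
$$
P(\bar X_n+d\ge zS_m)=EH_N(\Sigma_n+nd)=c_Ne^{n\Lambda(t)+ntd}\,\tilde Eh_N(\Sigma_n+nd),
$$
and therefore
$$
R_N(d)=e^{ntd}\,\frac{\tilde Eh_N(\Sigma_n+nd)}{\tilde Eh_N(\Sigma_n)}. \tag{2.3}
$$
As $ntd_N=(1-\rho)t_0Nd_N+o(1)$, Lemma 2.1 will finish the proof once we show that
$$
\tilde Eh_N(\Sigma_n)=e^{-o(N)}. \tag{2.4}
$$

Equation (2.2) says precisely that $\kappa_N:=nt\nu/m\to1+\lambda$. Apply Lemma 2.2 with $\epsilon_N=\nu/z$ and $y=x/(n\nu)$. This gives, uniformly in $x$,
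$$
H_N(x)\le H_N(n\nu)\,e^{t(x-n\nu)+o(N)},\qquad\text{that is,}\qquad h_N(x)\le h_N(n\nu)\,e^{o(N)} .
$$
Since $\sup h_N=1$, we obtain $h_N(n\nu)=e^{-o(N)}$. Because $H_N$ is nondecreasing,
$$
1\ge \tilde Eh_N(\Sigma_n)\ge h_N(n\nu)\,e^{-t\sqrt n}\,\tilde P\big(0\le\Sigma_n-n\nu\le\sqrt n\big).
$$
The last probability has a positive limit by the central limit theorem. This proves (2.4). □

*Proof of Theorem 2.1.* The denominator of $R_N$ is positive, because $P(\bar X_n>0)>0$ and, by b), $P(S_m\le\epsilon)>0$ for every $\epsilon>0$. As $d\downarrow0$, the event in the numerator decreases to the one in the denominator. Hence (i) of Lemma 1.1 holds. Proposition 2.1 gives (ii) with $\gamma=(1-\rho)t_0$. □

### 2.4. Example

**Example 2.1** (Normal distributions). If $X$ is normal with variance $\sigma^2$, then $\lambda=0$ and $t_0=\sigma^{-1}\sqrt{\rho/(1-\rho)}$. With $r=d/\sigma$ and $\rho=1/2$, (2.1) gives $N_*/2\sim(\ln Q)/r$.

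This agrees with Theorem 2.1 of (4). That result concerns Student's statistic for $n+1$ normal observations and the supremum $L(n,r)$ of its likelihood ratio, and it too has a short direct proof. After a rotation and a scaling, the sample is $W\sim N(\delta e_1,I_{n+1})$ with $\delta=r\sqrt{n+1}$. The statistic is $\sqrt n\cot\varphi$, where $\varphi$ is the angle between $W$ and $e_1$. Under the null, $|W|$ is a chi variable $\chi_{n+1}$ independent of $\varphi$. So the likelihood ratio at a given $\varphi$ is $e^{-\delta^2/2}Ee^{\delta\chi_{n+1}\cos\varphi}$, and
$$
L(n,r)=e^{-\delta^2/2}Ee^{\delta\chi_{n+1}} .
$$
For a lower bound, use Jensen's inequality and $E\chi_{n+1}=n/E\chi_n\ge\sqrt n$. For an upper bound, use $\delta\chi_{n+1}\le r(n+1+\chi_{n+1}^2)/2$ and $Ee^{r\chi_{n+1}^2/2}=(1-r)^{-(n+1)/2}$. The result is
$$
(1-r)\,nr\le\ln L(n,r)\le\frac{(n+1)r}{1-r},\qquad 0<r<1 .
$$
Hence the least $n$ with $L(n,r)\ge Q$ is asymptotic to $(\ln Q)/r$ as $r\downarrow0$.

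## 3. Multiple tests based on scores

### 3.1. Setup

Let $P_\theta$, $0\le\theta\le1$, be distributions with densities $p_\theta$ and $P_\theta\ll P_0$. True nulls correspond to $P_0$ and false nulls to $P_\theta$. Now let $X$ be the score $\partial_\theta\ln p_\theta|_{\theta=0}$ of an observation, and let $X', X_i, Y_j$ be the scores of further independent observations. The functions $f$, $g$ and $\Lambda$ refer to $P_0$. The ratio in (1.2) is replaced by
$$
R_N(\theta)=\frac{P_\theta(A_N)}{P_0(A_N)},\qquad A_N=\{\bar X_n\ge zS_m\},
$$
and $N_*$ is defined from it as before.

The only smoothness we assume is that, for some constant $B$ and every $\theta\in[0,1]$,
$$
|\ln(p_\theta/p_0)-\theta X|\le B\theta^2\qquad P_0\text{-almost surely}. \tag{3.1}
$$
By Taylor's formula, this follows from Conditions 1 and 3 in Section 5.2 of (4). Since $E_0(p_\theta/p_0)=1$, (3.1) gives $|\Lambda(\theta)|\le B\theta^2$. Hence $E_0X=0$ whenever $0\in\mathcal D_\Lambda^o$.

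### 3.2. Main results

**Theorem 3.1.** *Assume (1.1), (3.1), and the following conditions under $P_0$.*

a) *$0\in\mathcal D_\Lambda^o$, and (2.2) has a positive solution $t_0\in\mathcal D_\Lambda^o$.*

b) *$X$ has a density $f$ that is bounded or symmetric, and $g$ satisfies condition* b) *of Theorem 2.1.*

c) *There are $s>0$ and $L\ge1$ such that $E_0[e^{s|X+X'|}\mid X-X']\le Le^{L|X-X'|}$ almost surely.*

*Let $K_f=\int xf(x)^2dx/\int f(x)^2dx$ if $f$ is bounded, and $K_f=0$ if $f$ is symmetric. Put $\gamma=(1-\rho)\Lambda'(t_0)+2\rho K_f$. Then*
$$
\ln R_N(\theta_N)=\gamma N\theta_N+o(1) \tag{3.2}
$$
*whenever $\theta_N\ge0$ and $N\theta_N$ is bounded. If $\gamma>0$, then $N_*\sim(\ln Q)/(\gamma\theta)$ as $\theta\downarrow0$.*

**Remark.** This contains Theorem 5.1 and Proposition 5.1 of (4), again with no limit on the growth of $z_N$. We have made explicit three things that are presupposed there: $P_\theta\ll P_0$, the existence of $t_0$, and the positivity of $\gamma$ in the formula for $N_*$.

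One more lemma is needed. It is a version of Lemma A4.2 of (4) for a single pair of observations. Let $U_k=Y_{2k-1}+Y_{2k}$.

**Lemma 3.1.** *Under the conditions of Theorem 3.1, for every $\eta>0$ there is $C>0$ such that, for all small $\theta\ge0$, almost surely*
$$
\big|\ln E_0[e^{\theta U_1}\mid D_1]-2K_f\theta\big|\le\theta\,(\eta+C|D_1|).
$$

*Proof of Theorem 3.1.* Keep the notation of Section 2.3. The proof of (2.4) applies without change. We first show that, for every bounded sequence $b_N$,
$$
E_0[e^{b_N(\bar X_n-\nu)}\mid A_N]\to1. \tag{3.3}
$$
By the change of measure that gave (2.3), the left side equals $\tilde E[e^{b_N(\bar X_n-\nu)}h_N(\Sigma_n)]/\tilde Eh_N(\Sigma_n)$. Let $|b_N|\le b$, $Z=|\bar X_n-\nu|$ and $\delta>0$. This quotient differs from $1$ by at most
$$
e^{b\delta}-1+\frac{\tilde E[e^{bZ};\,Z>\delta]}{\tilde Eh_N(\Sigma_n)} .
$$
Since $t_0\in\mathcal D_\Lambda^o$, there is $C'$ such that, for all small $w>0$ and all $n\ge b/w$,
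$$
\tilde E[e^{bZ};\,Z>\delta]\le e^{(b-nw)\delta}\,\tilde Ee^{nwZ}\le2e^{b\delta}e^{-n(w\delta-C'w^2)} .
$$
For a fixed small $w$, this decays exponentially. Now (3.3) follows from (2.4) on letting $\delta\downarrow0$.

Next, (3.1) gives
$$
R_N(\theta)=e^{O(N\theta^2)}\,E_0\Big[\exp\Big(n\theta\bar X_n+\theta\sum_{k=1}^mU_k\Big)\,\Big|\,A_N\Big]. \tag{3.4}
$$
Take $\theta=\theta_N$. Condition on all the $X_i$ and $D_k$, which determine $A_N$, and apply Lemma 3.1 to each of the $m$ independent pairs. On $A_N$, the Cauchy–Schwarz inequality gives $\sum_k|D_k|\le\sqrt2\,mS_m\le2m\bar X_n/z$. So $R_N(\theta)$ lies between the two numbers
$$
e^{m\theta(2K_f\pm\eta)+o(1)}\,E_0[e^{b_N^\pm\bar X_n}\mid A_N],\qquad b_N^\pm=n\theta\pm\frac{2Cm\theta}{z}=n\theta+o(1).
$$
By (3.3), $|\ln R_N(\theta)-n\theta\nu-2m\theta K_f|\le\eta m\theta+o(1)$. As $\eta$ is arbitrary, (3.2) follows.

For fixed $N$, (3.4) and dominated convergence give $R_N(\theta)\to1$ as $\theta\downarrow0$. Lemma 1.1 now yields the formula for $N_*$. □

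## 4. Summary

The sample size formula comes from the factor $e^{ntd}$ in (2.3), which appears for any choice of tilt $t$. Equation (2.2) selects a tilt for which the remaining expectation is not exponentially small, and such an expectation is insensitive to the shift. No sharp large deviation estimate enters, and the growth rate of the cut-off is irrelevant. The argument does use the independence of $\bar X_n$ and $S_m$, so it does not cover the statistic studied in (5).

## Appendix: Mathematical Proofs

### A1. Proof of Lemma 2.1

Denote the summands by $\xi_i$ and their density by $q$. Translation is continuous in $L^1$, so there is $u_0>0$ such that
$$
c(u):=\int\min\{q(x),q(x+u)\}\,dx\ge\tfrac12,\qquad |u|\le u_0 .
$$
First suppose $|u_N|\le u_0$, and write $u=u_N$, $h=h_N$ and $c=c(u)$. Define
$$
a(x)=\min\Big\{1,\frac{q(x+u)}{q(x)}\Big\},\qquad b(x)=\min\Big\{1,\frac{q(x-u)}{q(x)}\Big\},
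$$
with both equal to $0$ where $q(x)=0$. Then $a(x)q(x)=b(x+u)q(x+u)$. Translating the $i$th variable of integration by $u$ therefore gives $E[a(\xi_i)h(\Sigma_n+u)]=E[b(\xi_i)h(\Sigma_n)]$. Averaging over $i$, we get
$$
E[\bar a\,h(\Sigma_n+u)]=E[\bar b\,h(\Sigma_n)],\qquad \bar a=\frac1n\sum_{i=1}^n a(\xi_i),\quad\bar b=\frac1n\sum_{i=1}^n b(\xi_i). \tag{A1.1}
$$

Each of $\bar a$ and $\bar b$ is an average of $n$ iid variables in $[0,1]$ with mean $c$. By Hoeffding's inequality (8), each differs from $c$ by more than $\eta>0$ with probability at most $2e^{-2n\eta^2}$. Put $I=Eh(\Sigma_n+u)$ and $J=Eh(\Sigma_n)$. Replacing $\bar a$ and $\bar b$ by $c$ in (A1.1), and using $0\le h\le1$, we obtain
$$
c\,|I-J|\le\eta\,(I+J)+4e^{-2n\eta^2}.
$$
Since $c\ge1/2$ and $J=e^{-o(n)}$, it follows that $\limsup|I-J|/(I+J)\le2\eta$. As $\eta$ is arbitrary, $I/J\to1$.

For a general bounded sequence, fix an integer $k$ with $|u_N|\le ku_0$ for all $N$. Apply the case just proved, with shift $u_N/k$, to $h_N(\cdot+ju_N/k)$ for $j=0,\ldots,k-1$ in turn. The conclusion of each step supplies the hypothesis of the next. □

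### A2. Proof of Lemma 2.2

Let $\phi(s)=Ee^{-sD_1^2/2}$. We first check that, for every $y>0$,
$$
G_s(y):=\frac{\phi(s/y^2)}{\phi(s)}\to y^\kappa,\qquad\text{as } s\to\infty. \tag{A2.1}
$$
Indeed,
$$
\phi(s/y^2)=2y\int_0^\infty e^{-sx^2/2}g(yx)\,dx,\qquad \phi(s)=2\int_0^\infty e^{-sx^2/2}g(x)\,dx .
$$
By b), $yg(yx)/g(x)$ is as close to $y^\kappa$ as we wish on a small interval $(0,\delta)$. The range $x\ge\delta$ contributes at most $e^{-s\delta^2/2}$ to either expression. This is negligible compared with $\phi(s)\ge e^{-s\delta^2/8}P(|D_1|\le\delta/2)$, so (A2.1) holds.

From now on, let $\beta=\kappa/2$ and $s=\beta/\epsilon_N^2$, so that $s\to\infty$. The lemma follows from the two bounds
$$
P(S_m\le y\epsilon_N)\le[e^\beta\phi(s)]^m\,e^{m\kappa_N(y-1)+o(N)}\quad\text{uniformly in } y>0, \tag{A2.2}
$$
$$
P(S_m\le\epsilon_N)\ge[e^\beta\phi(s)]^m\,e^{-o(N)}. \tag{A2.3}
$$

*Upper bound.* Markov's inequality for $\exp(-msS_m^2/y^2)$ gives
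$$
P(S_m\le y\epsilon_N)\le[e^\beta\phi(s)G_s(y)]^m .
$$
It therefore suffices to show that $G_s(y)\le(1+o(1))e^{\kappa_N(y-1)}$ uniformly in $y>0$.

The function $v\mapsto G_v(2)$ is continuous on $[0,\infty)$ and has a finite limit, so it is bounded by some $M\ge1$. Iterating this bound gives $G_s(y)\le M^{1+\log_2y}$ for $y\ge1$. Hence there is a fixed $K>1$ such that $G_s(y)\le e^{\kappa(y-1)/2}$ for $y\ge K$, which settles that range.

On $(0,K]$ the convergence in (A2.1) is uniform, because $G_s$ is nonnegative and nondecreasing, and the limit is continuous and vanishes at $0$. The required bound on this range follows from $y^\kappa\le e^{\kappa(y-1)}$ and $\kappa_N\to\kappa$. This proves (A2.2).

*Lower bound.* Fix $r>1$. Let $W_k=sD_k^2/2$, with average $\bar W=sS_m^2$. Define $P^*$ by
$$
dP^*/dP=e^{-rm\bar W}/\phi(rs)^m .
$$
Under $P^*$ the $W_k$ are iid, and by (A2.1),
$$
E^*e^{aW_1}=\frac{\phi((r-a)s)}{\phi(rs)}\to(1-a/r)^{-\beta},\qquad a<r .
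$$
Convergence of moment generating functions near $0$ implies convergence of moments. So the mean of $W_1$ tends to $\beta/r$, and its variance stays bounded. By Chebyshev's inequality,
$$
P^*(\beta/r^2\le\bar W\le\beta)\to1 .
$$
On this event, $S_m\le\epsilon_N$ and $dP/dP^*\ge[e^{\beta/r}\phi(rs)]^m$. Since $\phi(rs)/\phi(s)\to r^{-\beta}$,
$$
\liminf_{N\to\infty}\frac1m\ln\frac{P(S_m\le\epsilon_N)}{\phi(s)^m}\ge\frac\beta r-\beta\ln r .
$$
Letting $r\downarrow1$ proves (A2.3). □

### A3. Proof of Lemma 3.1

Write $U=U_1$, $D=D_1$ and $\mu(v)=E_0[U\mid D=v]$. If $f$ is symmetric, the map $(Y_1,Y_2)\mapsto(-Y_2,-Y_1)$ preserves the joint law and $D$ while changing the sign of $U$. So we may take $\mu=0=2K_f$. If $f$ is bounded, then $f(x)$ and $xf(x)$ belong to $L^2$, and continuity of translation in $L^2$ gives
$$
\mu(v)=\frac{\int(2x+v)f(x)f(x+v)\,dx}{\int f(x)f(x+v)\,dx}\to2K_f,\qquad\text{as } v\to0 .
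$$
In either case, choose $\delta>0$ such that $|\mu(v)-2K_f|\le\eta/2$ for $|v|\le\delta$.

Let $s$ and $L$ be as in c), and let $0\le\theta\le s$. Comparing power series gives $|e^{\theta U}-1-\theta U|\le(\theta/s)^2e^{s|U|}$. By c),
$$
\ln E_0[e^{\theta U}\mid D]=\theta\mu(D)+O(\theta^2)\qquad\text{uniformly on }\{|D|\le\delta\}.
$$
This proves the claim on that event for small $\theta$. On $\{|D|>\delta\}$, Jensen's inequality and c) give
$$
\big|\ln E_0[e^{\theta U}\mid D]\big|\le\frac\theta s\ln E_0[e^{s|U|}\mid D]\le\frac\theta s\,(\ln L+L|D|).
$$
The claim then holds with $C=L/s+(2|K_f|+s^{-1}\ln L)/\delta$. □
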